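\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\def\conv{\operatorname{conv}}
\def\np{{\operatorname{NPol}}}
\def\Aff{\operatorname{Aff}}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\NN{\mathbb N}
\def\cL{\mathcal L}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\one{\mathbf 1}
\let\phi=\varphi
\let\epsilon=\varepsilon

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Normal polytopes and homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\np(d)$ be the poset of normal polytopes in $\RR^d$, ordered by one-point extensions. For every fixed $d\ge130$ we prove that: (1) each finite connected simplicial complex is homotopy equivalent to a connected component of $\np(d)$, (2) no homology group of $\np(d)$ is finitely generated over the group ring of the affine unimodular group, and (3) it is PSPACE-hard to decide whether two polytopes lie in the same component. Part (1) confirms, in a strong form, Gubeladze's expectation that $\np(d)$ is topologically nontrivial.
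\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result} A lattice polytope $P\subset\RR^d$ is called \emph{normal} if, for each $c\in\NN$, every lattice point of $cP$ is a sum of $c$ lattice points of $P$. The normal polytopes in $\RR^d$ form a poset $\np(d)$. Its order is generated by the \emph{jumps}, that is, the inclusions $P\subset P'$ in which $P'$ has exactly one lattice point more than $P$. The group $\Aff(\ZZ^d)$ of affine automorphisms of $\ZZ^d$ acts on this poset.

Bruns, Gubeladze, and Micha{\l}ek \cite{Jumps} introduced $\np(d)$ as a discrete model of the space of convex compact sets. Jumps had already been in use. The counterexample to the unimodular cover property and to the integral Carath\'eodory property \cite{Unico,ICP} was found by descending to a minimal element. In the other direction, Gubeladze \cite{Ellipsoids} obtains unimodular covers for the convex hulls of the lattice points in ellipsoids in $\RR^3$ by descending all the way to a point.

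Nontrivial minimal elements exist for all $d\ge4$, and maximal elements were found by computer for $d=4,5$ \cite{Jumps}. The global structure has been less accessible. The topology of the order complex is proposed in \cite{Jumps} as a measure of how far the discrete model is from the continuous one. The survey \cite[Section 3]{Survey} expects this topology to be nontrivial and suggests computing its homology. By contrast, the analogous order on rational cones was conjectured in \cite{Cones} to be plain inclusion. We know of no published proof that $\np(d)$ fails to be contractible for some $d$.

It turns out that a single dimension already accommodates all finite homotopy types.

\medskip\noindent{\bf Theorem.} \emph{Fix $d\ge130$.
\begin{enumerate}[\rm(a)]
\item Every finite connected simplicial complex is homotopy equivalent to a finite connected component of $\np(d)$. There are infinitely many such components, pairwise inequivalent under $\Aff(\ZZ^d)$.
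\item For no $k\ge0$ is $H_k(\np(d))$ a finitely generated $\ZZ[\Aff(\ZZ^d)]$-module. For $k\ge1$, every finitely generated abelian group is a direct summand of $H_k(\np(d))$. Every finitely presented group is the fundamental group of a component, and no algorithm decides whether the component of a given normal polytope is simply connected.
\item It is PSPACE-hard to decide whether two normal polytopes in $\RR^d$, given by the lists of their lattice points, lie in the same component of $\np(d)$.
\end{enumerate}}

\medskip Our polytopes arise from a product of two polytopes by deleting some lattice points from one face. Sections \ref{Steep} and \ref{Products} arrange that only these points can ever be added or removed. Section \ref{Encoding} arranges that normality expresses a prescribed system of Boolean constraints on them. The size of the system affects the size of the polytope, but not its dimension. Section \ref{Homotopy} chooses the system.

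Several ingredients have precedents. Normal polytopes without lattice points at small lattice distance were constructed in \cite[Section 4]{Jumps}, and products are used in \cite[Section 3]{Jumps} to produce minimal elements. Our splittings are gluings of semigroups \cite{Rosales}, and our thickenings are segmental fibrations \cite{Ample}. The connectivity and the topology of solution sets of Boolean formulas are studied in \cite{GKMP,SW}.

\subsection{Preliminaries} A \emph{configuration} is a finite generating set $A$ of a free abelian group $L(A)$, together with a homomorphism $\deg:L(A)\to\ZZ$ that takes only the values $1$ and $2$ on $A$. Its \emph{rank} is that of $L(A)$. Let $M(A)$ and $C(A)$ be the monoid and the real cone generated by $A$. We call $A$ \emph{normal} if $M(A)=C(A)\cap L(A)$. A facet of $C(A)$ is identified with the surjective linear form $F:L(A)\to\ZZ$ that vanishes on the facet and is non-negative on $A$. The \emph{direct sum} $A\oplus B$ is the union of $A$ and $B$ in $L(A)\oplus L(B)$.

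A \emph{representation} of $z\in C(A)$ is an expression $z=\sum\mu_aa$ with real \emph{masses} $\mu_a\ge0$. It is \emph{integral} if all masses are integers. Its \emph{cost} for a \emph{weight} $w:A\to\ZZ$ is $\sum\mu_aw(a)$. The least cost is denoted by $\overline w(z)$, and representations attaining it are \emph{optimal}. The indicator weight of $T\subset A$ is $\one_T$.

A weight on a normal configuration is \emph{exact} if every $z\in M(A)$ has an optimal integral representation. This is total dual integrality \cite[Chapter 22]{Schrijver}. In this case the convex piecewise linear function $\overline w$ is integer valued on $M(A)$, so it is a maximum of finitely many integral linear forms.

A \emph{circuit} is a primitive integral linear relation with minimal support. A representation is optimal if and only if its cost cannot be lowered by adding a small multiple of a circuit. This gives the following principle.
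\begin{enumerate}
\item[(L)] If a representation minimizes the costs for $w_1,\ldots,w_r$ lexicographically, then it is optimal for $\Lambda^{r-1}w_1+\cdots+\Lambda w_{r-1}+w_r$, provided $\Lambda\ge1$ and $\Lambda\ge\sum_i|w_i(\gamma)|$ for all circuits $\gamma$.
\end{enumerate}

Topological terms for a poset refer to its order complex. We use three standard facts \cite[Section 10]{Bjorner}.
\begin{enumerate}
\item[(T1)] Order-preserving maps $f,g$ with $f\le g$ are homotopic.
\item[(T2)] An order-preserving map $f:\cX\to\cY$ is a homotopy equivalence if $f^{-1}(\cY_{\le S})$ is contractible for all $S\in\cY$ (Quillen).
\item[(T3)] If a finite complex is covered by subcomplexes whose nonempty intersections are all contractible, then it is homotopy equivalent to the nerve of the cover.
\end{enumerate}

\section{Steep configurations}\label{Steep}

Call a normal configuration $A$ \emph{steep} if every $z\in L(A)\setminus C(A)$ with $F(z)\ge-1$ for all facets $F$ has $\deg z\ge3$. Direct sums of steep configurations are steep. Applying the definition to $-z$ and to $z$, we get:
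\begin{enumerate}
\item[(S)] If $A$ is steep and $z\in L(A)$ has degree $2$, then $G(z)\ge2$ for some facet $G$. If moreover $z\notin C(A)$, then $F(z)\le-2$ for some facet $F$.
\end{enumerate}

Let $e_i$, $i\in\ZZ/5$, be the standard basis of $\ZZ^5$, and put $v_i=2e_i-e_{i+1}$. The ten vectors $e_i,v_i$ form a configuration. We denote it by $\Phi$ if they all have degree $1$, and by $\Psi$ if they all have degree $2$. Let $\lambda(z)$ be the coefficient of $v_1$ when $z$ is expanded in the basis $v_1,\ldots,v_5$ of $\RR^5$.

\begin{lemma}\label{digits}
$\Phi$ and $\Psi$ are steep, and their cone is spanned by the $v_i$. The form $31\lambda$ is a facet, $\lambda(e_1)=\frac{16}{31}$, and $\lambda(e_2)=\frac1{31}$. If $\phi\in M(\Phi)$ and $31\lambda(\phi)\equiv-1\pmod{31}$, then $\deg\phi\ge4$.
\end{lemma}

\begin{proof}
Define linear forms by $F_i(e_{i+k})=2^{k-1}$ for $k=1,\ldots,5$. Then $F_i(v_i)=31$ and $F_i(v_j)=0$ for $j\ne i$. So the $v_i$ span the cone, the $F_i$ are its facets, and $F_1=31\lambda$.

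For a proper subset $I\subset\ZZ/5$ let $e_I=\sum_{i\in I}e_i$. As $I$ varies, $F_i(e_I)$ runs through $0,\ldots,30$. The $v_i$ generate a subgroup of index $31$. Hence every $z\in\ZZ^5$ is uniquely of the form
$$
z=e_I+\sum n_iv_i,\qquad n_i=\lfloor F_i(z)/31\rfloor.
$$
This proves normality.

If $F_i(z)\equiv-1\pmod{31}$, then $I$ is the complement of $\{i+1\}$. This gives the last claim. It also gives $F_j(e_I)\le29$ for $j\ne i$. So if $F_i(z)=-1$ and $F_j(z)\ge-1$ for all $j$, then $n_i=-1$ and $n_j\ge0$ for $j\ne i$. Thus $z$ has degree at least $3$ in either grading.
\end{proof}

Let $m\in M(A)$. To \emph{split} $m$ is to adjoin new elements $a_1,\ldots,a_k$, $k\ge2$, of degrees $1$ or $2$ adding up to $\deg m$, subject to the single relation
$$
a_1+\cdots+a_k=m.
$$
This gives a configuration $A'\supset A$ whose rank is larger by $k-1$. Each $z\in L(A')\otimes\RR$ has a unique \emph{normal form}
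$$
z=z_0+\sum n_ja_j,\qquad z_0\in L(A)\otimes\RR,\quad\min_jn_j=0.
$$
If $z$ is a lattice point, then so is $z_0$, and the $n_j$ are integers.

\begin{lemma}\label{split}
If $A$ is steep, then so is $A'$. Every $z\in C(A')$ has $z_0\in C(A)$, and every representation of $z$ gives $a_j$ a mass of at least $n_j$.
\end{lemma}

\begin{proof}
If $z=c+\sum\mu_ja_j$ with $c\in C(A)$ and $\mu=\min\mu_j\ge0$, then $z_0=c+\mu m$ and $n_j=\mu_j-\mu$. This proves the second sentence and the normality of $A'$.

Extend a facet $F$ of $C(A)$ by $F_j(a_j)=F(m)$ and $F_j(a_i)=0$ for $i\ne j$. The $a_i$ with $i\ne j$ are independent modulo $L(A)$, so $F_j$ is a facet of $C(A')$. If $n_j=0$, then $F_j(z)=F(z_0)$. Therefore, if a lattice point $z\notin C(A')$ has all facet values $\ge-1$, the same holds for $z_0\notin C(A)$. Then $\deg z\ge\deg z_0\ge3$.
\end{proof}

Let $f$ be an exact weight on $A$ and $g$ an integral linear form, with $f\le g$ on $A$ and $f(a)<g(a)$ for some $a$. The \emph{thickening} $A[f,g]\subset L(A)\oplus L(\Phi)\oplus\ZZ$ consists of the elements
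$$
(a,0,t)\ \ \big(a\in A,\ f(a)\le t\le g(a)\big),\qquad(0,\phi,0)\ \ (\phi\in\Phi),\qquad(0,v_1,\pm1).
$$
The last coordinate is called the \emph{height} and does not contribute to the degree. The rank goes up by $6$.

\begin{lemma}\label{thick}
If $A$ is steep, then so is $A[f,g]$. Its cone consists of the points $(y,\phi,t)$ with $y\in C(A)$, $\phi\in C(\Phi)$, and
\begin{equation}\label{roof}
\overline f(y)-\lambda(\phi)\le t\le g(y)+\lambda(\phi).
\end{equation}
\end{lemma}

\begin{proof}
These conditions define a rational cone that contains $A[f,g]$. For a lattice point of this cone, \eqref{roof} stays true with $l=\lfloor\lambda(\phi)\rfloor$ in place of $\lambda(\phi)$, because $\overline f(y)$ is an integer. Take an optimal integral representation of $y$ and an integral representation of $\phi$ containing $l$ copies of $v_1$. By choosing the heights of the summands we reach every integer from $\overline f(y)-l$ to $g(y)+l$. This proves normality and the description of the cone.

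The facets of $C(A)$ and $C(\Phi)$ pull back to facets. Every other facet is one of the forms
$$
31\big(t-\ell(y)+\lambda(\phi)\big),\qquad31\big(g(y)-t+\lambda(\phi)\big),
$$
where $\ell$ is an integral linear piece of $\overline f$. These forms are surjective onto $\ZZ$, as they take the value $1$ at $(0,e_2,0)$.

Now let $z=(y,\phi,t)$ be a lattice point outside the cone with all facet values $\ge-1$. Each of $y$ and $\phi$ lies in its cone or has degree at least $3$. So we may assume that both lie in their cones. Then one of the displayed forms equals $-1$ at $z$, and $\deg\phi\ge4$ by Lemma \ref{digits}.
\end{proof}

\section{Products with few jumps}\label{Products}

\subsection{The sets $S_T$} Let $Q$ be obtained from $\Psi$ by splitting each $v_i$ into two elements of degree $1$. It is steep of rank $10$, and its cone is spanned by its elements of degree $1$. By the uniqueness of normal forms, $e_1\in Q$ is not a sum of two elements of degree $1$.

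For a steep configuration $E$, put $\widehat E=E\oplus Q\oplus Q$. Let $K(E)$ be the set of elements of degree $2$ in $M(\widehat E)$. Let $O(E)\subset K(E)$ be the set of those elements of $E$ of degree $2$ that are not sums of two elements of degree $1$. A \emph{double} is an element $2v$ with $v\in\widehat E$ of degree $1$. Two observations will be used:
\begin{enumerate}[(i)]
\item every element of $K(E)\setminus O(E)$ is a convex combination of doubles;
\item every facet of $C(\widehat E)$ contains an element of $\widehat E$ of degree $1$, because it contains one of the two copies of $Q$.
\end{enumerate}

Fix $\kappa\ge1$. Let $E'$ be obtained from $\Phi$ by splitting $(\kappa+2)e_1$ into one element $o$ of degree $2$ and $\kappa$ elements of degree $1$. Then $O(E')=\{o\}$. Write $K=K(E)$, $K'=K(E')$, $O=O(E)$, and
$$
S_T=(K\times K')\setminus(T\times\{o\}),\qquad T\subset O.
$$
These sets lie in the lattice
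$$
\cL=\{(z,z')\in L(\widehat E)\oplus L(\widehat{E'})\ |\ \deg z=\deg z'\in2\ZZ\}.
$$
We identify the layer of $\cL$ where $\deg z=2$ with $\ZZ^d$, so that
\begin{equation}\label{dim}
d=\operatorname{rank}E+43+\kappa.
\end{equation}
A \emph{hole} of a nonempty finite set $S\subset\ZZ^d$ is a point of $\cL$ that lies in the cone generated by $S$ but not in the monoid generated by $S$. The set $S$ has no hole if and only if it is the set of lattice points of a normal polytope.

\begin{lemma}\label{rigid}
Let $T\subset O$.
\begin{enumerate}[\rm(a)]
\item If $(z,z')\in\ZZ^d\setminus(K\times K')$, then $S_T\cup\{(z,z')\}$ has a hole.
\item If $(p,p')\in S_T\setminus(O\times\{o\})$, then $S_T\setminus\{(p,p')\}$ has a hole.
\end{enumerate}
\end{lemma}

\begin{proof}
The arguments are symmetric in the two factors.

(a) Suppose $z\notin K$. By (S) there are a facet $F$ of $C(\widehat E)$ with $F(z)\le-2$ and a facet $G$ of $C(\widehat{E'})$ with $G(z')\ge2$. Choose lattice points $y,y'$ with $F(y)=-1$ and $G(y')=G(z')-1$. Then
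$$
c=y-\tfrac12z,\qquad c'=y'-\tfrac12z'
$$
satisfy $F(c)\ge0$ and $G(c')\ge0$. After adding to $y$ and $y'$ lattice points deep in the relative interiors of the two facets, $c$ and $c'$ lie in the respective cones.

By (ii), choose elements $v,v'$ of degree $1$ with $F(v)=G(v')=0$. Take large $n,n'$ with $(y+nv,y'+n'v')\in\cL$. Then $(c+nv,c'+n'v')$ is a non-negative combination of points of $K\times\{2v'\}$ and $\{2v\}\times K'$, all of which belong to $S_T$. Hence $(y+nv,y'+n'v')$ lies in the cone of $S_T\cup\{(z,z')\}$.

An integral representation of this point would have to use $(z,z')$, since $F(y+nv)<0$. That is impossible, since $G(y'+n'v')<G(z')$.

(b) Suppose $p\notin O$. If $p$ is not a double, or if $p'$ is not a vertex of $\conv(K')$, then $(p,p')$ is a convex combination of other points of $S_T$. It is then itself a hole.

So let $p=2v$ and let $p'$ be a vertex. Let $y$ be the element $e_1$ in a copy of $Q$ that does not contain $v$. Write $y=\sum\mu_ww$ with $w\in Q$ of degree $1$. Then $\sum\mu_w=2$, and
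$$
(2v+y,2p')=\sum\mu_w(v+w,p')
$$
lies in the cone of $S_T\setminus\{(p,p')\}$. Since $y$ is indecomposable in $M(Q)$, the only way to write this point as a sum of two points of $K\times K'$ is $(2v,p')+(y,p')$. So it is a hole.
\end{proof}

\subsection{A criterion for holes} Now let $E=A[h,N\deg]$, where $A$ is steep, $h$ is exact, and $N$ is a large integer. Assume that every element of $O=O(E)$ is of the form $(x,0,h(x))$. We identify such an element with $x\in A$. For $T\subset O$ put $h_T=h+\one_T$.

\begin{lemma}\label{criterion}
\
\begin{enumerate}[\rm(a)]
\item If every $y\in M(A)$ has an integral representation that is optimal for both $h$ and $h_T$, then $S_T$ has no hole.
\item Suppose that for some $y\in M(A)$ the least $h_T$-cost of an integral representation is $r$, and that $y$ has a representation of $h_T$-cost $r-\frac12$. Then $S_T$ has a hole.
\end{enumerate}
\end{lemma}

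\begin{proof}
(a) We first claim that if $(y,\phi,t)\in M(E)$ has a representation with total mass $\mu$ on $T$, then it has an integral one that uses elements of $T$ at most $\lceil\mu\rceil$ times.

An element $(a,0,\tau)\in E\setminus T$ has $\tau\ge h_T(a)$. Hence $t\ge\overline{h_T}(y)-\mu-\lambda(\phi)$. With $l=\lfloor\lambda(\phi)\rfloor$, this gives
$$
j:=\overline{h_T}(y)-l-t\le\lceil\mu\rceil.
$$
Take an integral representation of $y$ that is optimal for both weights. It has $\overline{h_T}(y)-\overline h(y)$ summands from $T$, and this number is at least $j$ by \eqref{roof}. Lift each summand $a$ to the height $h_T(a)$, and represent $\phi$ with $l$ copies of $(0,v_1,-1)$. The total height is $t+j$, and no element of $T$ is used. If $j\ge0$, lower $j$ of the summands coming from $T$ by one. If $j<0$, raise heights as in the proof of Lemma \ref{thick}. The claim follows.

Now write $(z,z')\in\cL$, with $\deg z=2k$, as a non-negative combination of $S_T$. The total mass is $k$. Let $\mu$ be the mass on $T\times K'$ and $\nu$ the mass on $K\times\{o\}$, so that $\mu+\nu\le k$. By Lemma \ref{split}, $z'$ has an integral representation that uses $o$ exactly $b\le\nu$ times. By the claim, $z$ has one that uses elements of $T$ at most $\lceil\mu\rceil\le k-b$ times.

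Group the summands of degree $1$ in pairs. Then $z$ is a sum of $k$ elements of $K$, at most $k-b$ of them in $T$, and $z'$ is a sum of $k$ elements of $K'$, exactly $b$ of them equal to $o$. The two lists can be matched so that no element of $T$ meets $o$.

(b) Lift the representation of cost $r-\frac12$ to the heights $h_T$. Since $\lambda(e_1)>\frac12$, we can represent $e_1\in\Phi$ with mass $\frac12$ on $(0,v_1,-1)$ and the rest at height $0$. So $z=(y,e_1,r-1)$ lies in the cone of $E\setminus T$. It does not lie in the monoid of $E\setminus T$: there the middle coordinate can only come from $(0,e_1,0)$, and then the height is at least $r$.

If $\deg z$ is odd, add to $z$ an element of $Q$ of degree $1$. Let $\deg z=2k$. By Lemma \ref{split}, the only decomposition of $ko$ into $k$ elements of $K'$ is $o+\cdots+o$. Therefore $(z,ko)$ is a hole of $S_T$.
\end{proof}

\section{Constraint systems in a fixed dimension}\label{Encoding}

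A \emph{system} $\Sigma$ consists of $n\ge1$ triples and $m\ge1$ pairs, all disjoint, together with a set of \emph{conflicts}. Each conflict consists of an element of a triple and an element of a pair. A \emph{solution} is a set of elements that meets every triple and every pair and contains no conflict. Let $\cX(\Sigma)$ be the poset of solutions under inclusion.

\begin{proposition}\label{realize}
Let $d\ge130$ and $\cX(\Sigma)\ne\emptyset$. Some union of connected components of $\np(d)$ is anti-isomorphic to the product of $\cX(\Sigma)$ with a finite Boolean lattice. Its members can be chosen with arbitrarily many lattice points. They can also be chosen so that the member corresponding to a given solution is computable in time polynomial in $n+m$.
\end{proposition}

\subsection{The construction} Start with $\Phi_0\oplus\Phi_1\oplus\Phi_2\oplus\Psi$, where the $\Phi_i$ are copies of $\Phi$. We call these four summands the \emph{blocks}. Let $p_i$ be the element $e_1$ of $\Phi_i$, and $q$ the element $e_1$ of $\Psi$. Perform the following splittings in the order given, with the new elements on the left:
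\begin{align}
X_1+X_2+X_3&=q+p_0+3p_1,\label{sX}\\
Y_1+Y_2&=q+2p_2,\label{sY}\\
Z_{\alpha\beta}+W_{\alpha\beta}^1+\cdots+W_{\alpha\beta}^5&=X_\alpha+Y_\beta+2p_0\qquad(\alpha=1,2,3,\ \beta=1,2),\label{sZ}\\
x'+x''&=x\qquad(x\in\Psi\cup\{X_1,X_2,X_3,Y_1,Y_2\}).\label{sS}
\end{align}
The $X_\alpha$ and $Y_\beta$ have degree $2$, and the other new elements have degree $1$. The result is a steep configuration $A_0$ of rank $20+2+1+30+15=68$. Its elements will be called \emph{types}. It does not depend on $\Sigma$.

Let $\delta_1$ be equal to $1$ on $\Phi_1$ and on the $X_\alpha$, $X'_\alpha$, $Z_{\alpha\beta}$, and to $0$ on the other types. Let $\delta_2$ be equal to $1$ on $\Phi_2$ and on the $Y_\beta$, $Y'_\beta$, $Z_{\alpha\beta}$, and to $0$ on the other types. Both respect \eqref{sX}--\eqref{sS}, so they are linear forms. Extend them by zero to all new coordinates and put
$$
A=A_0[0,(2n-1)\delta_1][0,(2m-1)\delta_2].
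$$
This is a steep configuration of rank $80$. We refer to the two height coordinates of $A$ as the \emph{label}. The elements of $A$ are:
\begin{enumerate}[\rm$\centerdot$]
\item the \emph{labelled} elements $a[i,j]$, where $a\in A_0$, $0\le i\le(2n-1)\delta_1(a)$, and $0\le j\le(2m-1)\delta_2(a)$;
\item two auxiliary copies of $\Phi$, with label $(0,0)$;
\item four \emph{extra} elements, with labels $(\pm1,0)$ and $(0,\pm1)$.
\end{enumerate}
We omit label coordinates that are forced to be zero, as in $X_\alpha[i]$ and $Y_\beta[j]$. Identify the triples of $\Sigma$ with the sets $\{X_1[i],X_2[i],X_3[i]\}$ for even $i$, and the pairs with the sets $\{Y_1[j],Y_2[j]\}$ for even $j$.

Let $O$ be the set of elements of $A$ of degree $2$. It consists of $\Psi$ and all $X_\alpha[i]$ and $Y_\beta[j]$. Call $T\subset O$ \emph{admissible} if it contains $\Psi$ and its elements $X_\alpha[i]$, $Y_\beta[j]$ with even labels form a solution. The elements with odd labels are unconstrained.

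Next we define a weight $h$ on $A$. Let $\epsilon(i)\in\{0,1\}$ be the parity of $i$. Let $\chi_{\alpha\beta}(i,j)$ be $0$ if $\{X_\alpha[i],Y_\beta[j]\}$ is a conflict, and $1$ otherwise. Put
$$
\pi(a[i,j])=\begin{cases}
0&\text{if $a$ lies in a block},\\
\epsilon(i)+\epsilon(j)+\chi_{\alpha\beta}(i,j)&\text{if }a=Z_{\alpha\beta},\\
\epsilon(i)+\epsilon(j)&\text{otherwise}.
\end{cases}
$$
Let $c(a)=1$ for the types $Z_{\alpha\beta}$ and $x'$, and $c(a)=0$ for the other types. Finally, put
$$
h(a[i,j])=\Lambda^2(i^2+j^2)+\Lambda\pi(a[i,j])+c(a),
$$
and let $h$ be $0$ on the auxiliary copies of $\Phi$ and $\Gamma$ on the extra elements. The positive integers $\Lambda$ and $\Gamma$ are chosen in this order, so large that (L) applies in Steps 3 and 1 below, for all $T\subset O$.

Call a representation by labelled elements \emph{reduced} if, in each of the splittings \eqref{sX}--\eqref{sS}, some type on the left has total mass zero. Apply the uniqueness of normal forms to the splittings from the last to the first. It shows that, in a reduced representation of a lattice point, the following depend only on that point and are integral: the total mass of each new type, and, with labels ignored, the sum of the terms from each block. The total mass of each block is then an integer as well.

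\subsection{Admissibility and normality} As before, $h_T=h+\one_T$.

\begin{lemma}\label{good}
If $T$ is admissible, then every $y\in M(A)$ has an integral representation that is optimal for both $h$ and $h_T$. In particular, $h$ is exact.
\end{lemma}

\begin{proof}
We treat the weights $h+s\one_T$, $s\in\{0,1\}$, together.

\emph{Step 1: the extra elements.} Let $(U_1,U_2)$ be the label of $y$. Every representation puts mass at least
$$
m_1=\operatorname{dist}\big(U_1,[0,(2n-1)\delta_1(y)]\big)
$$
on the two extra elements of the first thickening, and similarly mass at least $m_2$ on the other two. By Lemma \ref{thick} both bounds are attained simultaneously, and they are integers. When they are attained, the masses of all four extra elements are determined and integral.

By (L) and the choice of $\Gamma$, it suffices to optimize among these representations. So we subtract the extra elements. The auxiliary copies of $\Phi$ are normal and cost nothing, so we may discard them too. It remains to consider representations by labelled elements.

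\emph{Step 2: reduction.} We show that labelled elements whose types form the left side of a splitting can be replaced by a labelled right side with the same sum, at no greater cost.

For \eqref{sS}, replace $x'[i,j]+x''$ by $x[i,j]$. The cost changes by $s\one_T(x[i,j])-1\le0$. This holds for every $T\subset O$.

For \eqref{sZ}, replace $Z_{\alpha\beta}[i,j]+\sum_kW^k_{\alpha\beta}$ by $X_\alpha[i]+Y_\beta[j]+2p_0$. The cost changes by
$$
s\big(\one_T(X_\alpha[i])+\one_T(Y_\beta[j])\big)-1-\Lambda\chi_{\alpha\beta}(i,j).
$$
This is at most $0$, since $T$ contains no conflict.

For \eqref{sX}, replace $\sum_\alpha X_\alpha[i_\alpha]$ by $q+p_0+\sum_\alpha p_1[i_\alpha]$. The cost changes by
$$
s\Big(1-\sum_\alpha\one_T(X_\alpha[i_\alpha])\Big)-\Lambda\sum_\alpha\epsilon(i_\alpha).
$$
This is at most $0$ if some $i_\alpha$ is odd. It is also at most $0$ if the $i_\alpha$ are even and equal, since $T$ meets every triple. In the remaining case two of the labels differ by at least $2$. Moving these two labels of $p_1$ one step towards each other saves at least $2\Lambda^2>s$. The splitting \eqref{sY} is treated in the same way.

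Apply real multiples of these replacements, going through the splittings from the last to the first. In this way every representation becomes a reduced one of no greater cost.

\emph{Step 3: the labels.} Let a \emph{class} be either a new type or a block. In the reduced representations of $y$, each class has a fixed integral mass. Since $\Psi\subset T$, the cost of a labelled element depends only on its class and its label. We are left with the following linear program: distribute the mass of each class over its labels so that the labels add up to the label of $y$. An integral solution of this program comes from an integral representation of $y$ with the same cost, because the blocks are normal.

Minimize lexicographically the costs for
$$
i^2+j^2,\qquad\pi,\qquad\one_T,
$$
and finally the mass on the $Z_{\alpha\beta}[i,j]$ with $i\not\equiv j\pmod2$. Take a vertex of the resulting face of the feasible set. By (L) it is optimal for both values of $s$, as $c$ contributes a constant. We claim that it is integral.

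By the first minimization, the first label coordinates used by the classes with $\delta_1=1$ lie in a set of two consecutive integers. The same holds for the second coordinates and $\delta_2$. These two sets span a unit square. Let $D$ be the vector along the diagonal of this square through its (even, even) corner.

No class $Z_{\alpha\beta}$ uses both ends of the other diagonal. Indeed, $\chi_{\alpha\beta}=1$ at both of these ends. So moving equal masses from them to the ends of $D$ would leave the first and third costs unchanged, would not raise the second, and would lower the fourth. Therefore the difference of two distinct labels used by one class is one of $\pm(1,0)$, $\pm(0,1)$, $\pm D$.

In each class of positive mass, fix a label in use and subtract it from the other labels in use. Since we are at a vertex, all these differences together are linearly independent. Any linearly independent subset of $\{\pm(1,0),\pm(0,1),\pm D\}$ is part of a basis of $\ZZ^2$. Hence the masses are integers.
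\end{proof}

\begin{lemma}\label{bad}
Suppose $T\subset O$ is not admissible but differs from an admissible set by one element. Then the hypothesis of Lemma \ref{criterion}(b) holds for $h_T$.
\end{lemma}

\begin{proof}
There are four cases. In each we give $y$, a number $r$, and a representation of $y$ of $h_T$-cost $r-\frac12$.
\begin{enumerate}[(1)]
\item $T$ misses one element of $\Psi$. This element is $v_i$ or $e_{i+1}$ for some $i$. Take
$$
y=e_i=\tfrac12(v_i+e_{i+1}),\qquad r=1.
$$
\item $T$ misses the triple with label $i$. Take
$$
y=q+p_0+2p_1[i]=\tfrac12\sum_\alpha X_\alpha[i]+\tfrac12(q+p_0+p_1[i]),\qquad r=2\Lambda^2i^2+1.
$$
\item $T$ misses the pair with label $j$. Take
$$
y=q+p_2[j]=\tfrac12(Y_1[j]+Y_2[j]+q),\qquad r=\Lambda^2j^2+1.
$$
\item $T$ contains the conflict $\{X_\alpha[i],Y_\beta[j]\}$. Take $r=\Lambda^2(i^2+j^2)+2$ and
$$
y=X_\alpha[i]+Y_\beta[j]+p_0=\tfrac12\Big(Z_{\alpha\beta}[i,j]+\sum_kW^k_{\alpha\beta}+X_\alpha[i]+Y_\beta[j]\Big).
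$$
\end{enumerate}
In each case the first expression for $y$ is integral, reduced, and of cost $r$. We show that no integral representation is cheaper.

The components of $y$ in the auxiliary copies of $\Phi$ vanish, so only labelled elements can occur. Since $\deg y\le5$ and $\delta_2(y)\le1$, an integral representation cannot contain the left side of \eqref{sX}, \eqref{sY}, or \eqref{sZ}. Replacements along \eqref{sS} never raise the cost. So the least cost is attained by a reduced integral representation, and this has the same class masses as the first expression. The labels are then forced, except in case (2). There two labels add up to $2i$, and their squares add up to at least $2i^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{realize}]
By Lemma \ref{good} we can form $E=A[h,N\deg]$ for any $N\ge\max h$. It is steep of rank $86$. By \eqref{dim}, the choice $\kappa=d-129$ gives the required dimension.

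We determine $O(E)$. Let $x[i,j]\in O$. A representation of it by two elements of degree $1$ cannot be reduced, so it is $x'[i,j]+x''$. This has $h$-cost $h(x[i,j])+1$. Hence the lift of $x[i,j]$ to the height $h(x[i,j])$ is not a sum of two elements of $E$ of degree $1$, whereas all higher lifts are. So $O(E)=O$ under the identification of Section \ref{Products}.

By Lemmas \ref{good} and \ref{criterion}(a), each admissible $T$ gives a normal polytope $P_T$ with lattice point set $S_T$. By Lemmas \ref{rigid}, \ref{bad}, and \ref{criterion}(b), the only normal polytopes related to $P_T$ by a jump, upwards or downwards, are the $P_{T'}$ with $T'$ admissible and differing from $T$ by one element. Thus the $P_T$ form a union of connected components.

Any set lying between two admissible sets is admissible. Therefore $P_T\le P_{T'}$ if and only if $T\supset T'$. The admissible sets form the product of $\cX(\Sigma)$ with the Boolean lattice on the elements with odd labels. This proves the first assertion.

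The number of lattice points of $P_T$ tends to infinity with $N$. On the other hand, (L) is applied to vectors in spaces of bounded dimension, with entries $O(n+m)$. By Cramer's rule their circuits have polynomially bounded entries. So $\Lambda$, $\Gamma$, and $N$ can be taken polynomial in $n+m$, and then $S_T$ can be listed in polynomial time.
\end{proof}

\section{Homotopy types of components}\label{Homotopy}

\begin{lemma}\label{universal}
Every nonempty finite simplicial complex $\Delta$ is homotopy equivalent to $\cX(\Sigma)$ for a system $\Sigma$ that can be computed from $\Delta$.
\end{lemma}

\begin{proof}
After a barycentric subdivision, $\Delta$ is the clique complex of a graph on $\{1,\ldots,n\}$. Take triples $B_i=\{l_i,x_i,r_i\}$ and the following \emph{links}:
$$
(l_1,l_1),\qquad(r_n,r_n),\qquad(r_i,l_{i+1})\ \ (i<n),\qquad(x_i,x_j)\ \ (ij\text{ a non-edge}).
$$
Let $\cY$ be the poset of sets $S\subset\bigcup B_i$ that meet every $B_i$ and do not contain both entries of any link.

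Every $S\in\cY$ contains some $x_i$. Otherwise $S$ would contain $r_1,r_2,\ldots,r_n$ in turn, and $r_n$ is excluded. So the order complex of $\cY$ is covered by those of the upper sets $U_i=\{S\ |\ x_i\in S\}$. The intersection $U_\sigma=\bigcap_{i\in\sigma}U_i$ is empty if $\sigma\notin\Delta$. If $\sigma\in\Delta$ is nonempty, fix $k\in\sigma$. Then $U_\sigma$ contains
$$
S_\sigma=\{x_i\ |\ i\in\sigma\}\cup\{r_i\ |\ i<k\}\cup\{l_i\ |\ i>k\}.
$$
We contract $U_\sigma$ to $S_\sigma$. First delete $l_k$ and $r_k$ from all members. Then, for $i=k+1,\ldots,n$ in turn, add $l_i$ and afterwards delete the elements of $B_i\setminus S_\sigma$. Adding $l_i$ is allowed because $r_{i-1}$ has been deleted. Proceed symmetrically for $i=k-1,\ldots,1$. Each step is an order-preserving retraction comparable with the identity. By (T1) and (T3), $\cY\simeq\Delta$.

Now define $\Sigma$. Its triples are the $B_i$. For each link $e=(a,b)$ it has a pair $\{y_e,y_e'\}$ and the conflicts $\{a,y_e\}$ and $\{b,y_e'\}$. Forgetting the pairs gives an order-preserving map $f:\cX(\Sigma)\to\cY$.

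Given $S\in\cY$, choose from each pair an element that is in conflict with no element of $S$. Call the set of these elements $V_S$. For a solution $S'\cup V$ with $f(S'\cup V)=S'\subset S$ we have inclusions of solutions
$$
S'\cup V\ \subset\ S'\cup V\cup V_S\ \supset\ S'\cup V_S\ \subset\ S\cup V_S.
$$
By (T1), $f^{-1}(\cY_{\le S})$ is contractible. So $f$ is a homotopy equivalence by (T2).
\end{proof}

\begin{proof}[Proof of Theorem (a)]
A Boolean lattice is contractible, and reversing the order does not change the order complex. So Lemma \ref{universal} and Proposition \ref{realize} give a finite union of finite components homotopy equivalent to $\Delta$. It is a single component if $\Delta$ is connected. The largest number of lattice points of a member of the component is invariant under $\Aff(\ZZ^d)$, and it can be made arbitrarily large.
\end{proof}

\begin{proof}[Proof of Theorem (b)]
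The homology of $\np(d)$ is the direct sum of the homologies of its components. A finitely generated submodule is supported on finitely many orbits of components. By (a), applied to a point or to a $k$-sphere, infinitely many orbits have nonzero $H_k$.

The statements on abelian groups and on fundamental groups follow by applying (a) to Moore spaces and to presentation complexes. Finally, the construction is effective, and no algorithm decides whether a finite presentation defines the trivial group (Adian, Rabin \cite{Rabin}).
\end{proof}

\begin{proof}[Proof of Theorem (c)]
By \cite{GKMP} the following problem is PSPACE-complete: given a 3-CNF formula and two satisfying assignments, decide whether they are joined by a path of satisfying assignments in which one variable changes at each step. We may assume that no clause contains complementary literals, and that each clause has three literals, with repetitions allowed.

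Let $\Sigma$ have the pair of truth values for each variable and the triple of positions for each clause. A position is in conflict with the truth value that falsifies its literal. A solution selects a subcube of assignments, all of which satisfy the formula, and comparable solutions select nested subcubes.

For a satisfying assignment $s$, let $I_s$ be the set of positions whose literals are true, so that $s\cup I_s$ is a solution. If $s\cup I_s$ and $s'\cup I_{s'}$ lie in one component of $\cX(\Sigma)$, then $s$ and $s'$ are joined by a path, by the previous paragraph. Conversely, if satisfying assignments $s$ and $s'$ differ in one variable, then $I=I_s\cap I_{s'}$ meets every triple. We get the solutions
$$
s\cup I_s\ \supset\ s\cup I\ \subset\ s\cup s'\cup I\ \supset\ s'\cup I\ \subset\ s'\cup I_{s'}.
$$
So Proposition \ref{realize} gives a polynomial reduction.
\end{proof}

\begin{remark}
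The bound $130$ is what the construction gives. We have not tried to lower it, and we do not know the least dimension in which Theorem (a) holds. All components constructed here are finite. In particular, they differ from the component that contains the lattice points and the unimodular simplices, and the argument gives no information on the topology of that component. It also leaves open whether the problem in Theorem (c) is decidable.
\end{remark}

\end{document}
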